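# Doubling the weak order of the Euler scheme for nondegenerate Lévy-driven SDEs with Hölder coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an autonomous SDE with $\beta$-Hölder coefficients, nondegenerate multiplicative $\alpha$-stable noise ($0<\alpha\le2$), and a lower-order jump part. The known weak order of its Euler scheme is $\min(1,\beta/\alpha)$. We prove the order $\min(1,2\beta/\alpha)$, with a logarithm when $2\beta=\alpha$, for test functions that are only $\beta$-Hölder. The hypotheses are those of Mikulevičius and Zhang, apart from one parameter range with $\alpha<1$, where our gain is smaller but still strict. We also treat rougher test functions, down to total variation, and prove matching lower bounds.

## 1. Setting and results

### 1.1 The equation

Fix $T>0$ and $\alpha\in(0,2]$. Consider in $\mathbb R^d$

$$X_t=X_0+\int_0^t a(X_{t'})\,dt'+\int_0^t b(X_{t'-})\,dU_{t'}+\int_0^t G(X_{t'-})\,dZ_{t'} .\tag{1}$$

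Here $U$ is the symmetric stable process with Lévy measure $|y|^{-d-\alpha}dy$ if $\alpha<2$, and a standard Brownian motion if $\alpha=2$. The independent Lévy process $Z$ in $\mathbb R^{d'}$ has characteristic exponent

$$\int\big(e^{i\xi\cdot y}-1-i\,\xi\cdot y\,\mathbf 1_{\alpha>1}\mathbf 1_{|y|\le1}\big)\pi(dy),\qquad\text{where }\int(|y|^\alpha\wedge1)\,\pi(dy)<\infty .$$

Throughout, $a,b,G$ are bounded and continuous, $\inf_x|\det b(x)|>0$, and $a=0$ if $\alpha<1$. The process $X$ is any weak solution of (1).

Take any deterministic partition of $[0,T]$ with mesh at most $\delta\in(0,1)$, and let $\tau(t)$ be the last grid point not exceeding $t$. The Euler scheme $Y$ starts at $X_0$ and solves (1) with all coefficients evaluated at $Y_{\tau(t')}$. Put

$$\mathcal E(g,f)=\mathbb E\Big[g(Y_T)+\int_0^Tf(Y_{\tau(t)})\,dt\Big]-\mathbb E\Big[g(X_T)+\int_0^Tf(X_t)\,dt\Big],$$

and for $\sigma>0$,

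$$r_\sigma(\delta)=\begin{cases}\delta^{\sigma/\alpha},&\sigma<\alpha,\\ \delta(1+|\ln\delta|),&\sigma=\alpha,\\ \delta,&\sigma>\alpha.\end{cases}$$

For $\beta>0$, $C^\beta$ is the Hölder–Zygmund space, with norm $|\cdot|_\beta$. The space $\tilde C^\beta$ equals $C^\beta$ for noninteger $\beta$ and $C_b^{\beta-1,1}$ for integer $\beta$. We let $C^0$ be the bounded Borel functions, with the supremum norm $|\cdot|_0=\|\cdot\|$.

### 1.2 Previously known results

The main theorem of Mikulevičius and Zhang [1] assumes

$$\begin{gathered}0<\beta<3,\qquad \beta\le\mu<\alpha+\beta,\qquad \int_{|y|>1}|y|^\mu\pi(dy)<\infty,\\ a,b\in\tilde C^\beta,\qquad G\in\tilde C^{\beta/(\mu\wedge1)},\end{gathered}\tag{MZ}$$

and concludes that

$$|\mathcal E(g,f)|\le C\,(|g|_{\alpha+\beta}+|f|_\beta)\,r_\beta(\delta).\tag{2}$$

Their later paper [2] treats the full regularity scale. For diffusions, the order $\beta/2$ goes back to Mikulevičius and Platen [3]. Konakov and Menozzi [4] obtained that order for Hölder test functions, and the order $\beta/2-o(1)$ for densities. To my knowledge, the exponent in (2) has not been improved for a general $\beta$-Hölder noise coefficient $b$.

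Better rates are known when $b$ is smooth or constant. In the following results the drift is $\beta$-Hölder, with $0<\beta<1$, and $G=0$.

* For $\alpha=2$, $b\in\tilde C^2$ and $g\in C^\beta$, Holland [5] obtained every order below $(1+\beta)/2$.
* For additive noise and $1<\alpha\le2$, Fitoussi and Menozzi [6] obtained the order $(\alpha-1+\beta)/\alpha$ for densities.
* In the same additive setting, Jourdain and Menozzi [7] recently obtained the order $1-(1-2\beta)^+/\alpha$ for $\beta$-Hölder test functions.

### 1.3 New results

**Theorem 1.** Let $\beta_a,\beta_b,\gamma\in(0,2)$, $a\in C^{\beta_a}$, $b\in C^{\beta_b}$ and $G\in\tilde C^\gamma$. Suppose that

$$0<s\le\min\{\alpha,\ \beta_b,\ \beta_a+\alpha-1,\ (\alpha\wedge1)\gamma\},\qquad 0\le\eta\le\min\{1,\beta_a,\beta_b,\gamma\},$$

where the entries containing $\beta_a$ are omitted if $\alpha<1$. Suppose also that $p:=\eta/(\gamma\wedge1)$ satisfies

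$$p<\alpha+\eta,\qquad \int_{|y|>1}|y|^p\pi(dy)<\infty .$$

Then for all $f,g\in C^\eta$,

$$|\mathcal E(g,f)|\le C\,(|g|_\eta+|f|_\eta)\,r_{s+\eta}(\delta).$$

The constant depends only on $T$, the dimensions, the exponents, and bounds for the coefficient norms, for $1/|\det b|$, and for the stated integrals of $\pi$.

**Corollary 2.** Assume (MZ), and put $\vartheta=\min\{1,\alpha/(\mu\wedge1)\}$. Then

$$|\mathcal E(g,f)|\le C\,(|g|_{\beta\wedge1}+|f|_{\beta\wedge1})\,r_{(1+\vartheta)\beta}(\delta).$$

In particular, **the rate is $r_{2\beta}(\delta)$ whenever $\alpha\ge1$ or $\mu\le\alpha$.**

This strictly improves the rate in (2) whenever that rate is not already $\delta$, and it asks for at least $\alpha$ fewer derivatives of $g$. Three further consequences of Theorem 1 are:

* For uniformly elliptic diffusions with bounded Lipschitz coefficients and test functions, the error is $O(\delta(1+|\ln\delta|))$, where (2) gives $O(\delta^{1/2})$. Order one holds for $C^{1+\varepsilon}$ coefficients, where (2) needs $C^{2+\varepsilon}$.
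* Taking $\eta=0$ gives the rate $r_s(\delta)$ in total variation, with no moment condition on the large jumps.
* Let $\alpha>1$, $G=0$, $0<\beta<1$, $a,g\in C^\beta$ and $b\in C^{\alpha-1+\beta}$. Then the rate is $r_{\alpha-1+2\beta}(\delta)$. This improves [5]. For autonomous equations it extends the order of [7] to multiplicative noise, with a logarithm at $\beta=1/2$.

For the lower bounds, take $d=1$, $a=G=0$ and the uniform step $h=T/n$. Let $e_n(x;g)$ be $\mathcal E(g,0)$ when $X_0=x$. Let $\mathsf e_n(g)$ be its norm in $L^2([0,2\pi],dx/2\pi)$, so that $\sup_x|e_n(x;g)|\ge\mathsf e_n(g)$.

**Theorem 3.** Let $\alpha\in(0,2]$ and $T>0$. In each case below there are a positive $2\pi$-periodic coefficient $b$ and a constant $c>0$, both independent of $n$, such that the bound holds for all large $n$.

1. If $0<2\beta\le\alpha$, then $b\in C^\beta$ and $\mathsf e_n(\cos)\ge c\,r_{2\beta}(h)$.
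2. If $0<\eta\le\beta$ and $\beta+\eta\le\alpha$, then $b\in C^\beta$ and $\mathsf e_n(g)\ge c\,r_{\beta+\eta}(h)$ for a fixed $g\in C^\eta$.
3. If $0<\beta<\alpha$, then $b\in C^\beta$ and $\sup_{\|g\|\le1}\mathsf e_n(g)\ge c\,h^{\beta/\alpha}$.
4. For a smooth $b$, $\mathsf e_n(\cos)\ge c\,h$.

In cases 1 and 2 there is also a fixed starting point $x$ at which the lower bound holds along a subsequence.

Thus $r_{2\beta}$ is the exact rate for the class $b\in C^\beta$, including the logarithm.

**Scope.** I do not claim optimality of Corollary 2 when $\vartheta<1$. For $\alpha=2$ and $\beta=1$, the example forcing the logarithm is in the Zygmund class, not the Lipschitz class. Autonomy matters: if $b=b(t)$ is only $\beta/\alpha$-Hölder in time, the Riemann sums of $\int b^\alpha dt$ can already have error of order $\delta^{\beta/\alpha}$. The results of [4, 6, 7] for time-dependent coefficients are therefore not superseded.

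### 1.4 Method

As in Talay's method [8], we express the error through the Kolmogorov equation. The proof of (2) bounds each one-step error uniformly in the position of the scheme. We instead integrate it against the law of the scheme. We show that this law has $s$ derivatives in an $L^1$ Besov sense, uniformly in the partition. These add to the $\eta$ derivatives of the generator applied to the Kolmogorov solution.

Regularity of densities is exploited for additive noise in [6, 7]. Obtaining Besov regularity of a law by freezing coefficients is an idea of Debussche and Fournier [9]. Our parametrix combines Levi's classical construction with the symbol smoothing of Bony's paradifferential calculus. The standard facts used about Littlewood–Paley blocks can be found in [10].

## 2. Frozen generators on a frequency band

In Sections 2–6 the hypotheses of Theorem 1 hold. Positive constants $C,c$ may change from line to line and have the dependence stated in that theorem.

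### 2.1 Notation

For a bounded map $z\mapsto F_z$ from $\mathbb R^d$ to a normed space, set

$$\omega_1(F,\ell)=\sup_{z,\,|y|\le\ell}\|F_{z+y}-F_z\|,\qquad \omega_2(F,\ell)=\sup_{z,\,|y|\le\ell}\|F_{z+y}-2F_z+F_{z-y}\|.$$

Then $\omega_2\le2\omega_1$ and $\omega_j(F,M\ell)\le(1+M)^j\omega_j(F,\ell)$. For $0<\beta<2$ and continuous $f$, the norm $|f|_\beta$ is equivalent to $\|f\|+\sup_\ell\ell^{-\beta}\omega_2(f,\ell)$. Moreover, $\omega_1(f,\ell)\le C|f|_\beta\,\ell^{\beta/2}$.

The letters $\lambda,\nu,\Lambda$ range over $\{1,2,4,\dots\}$. Summing geometric series gives

$$\sum_\lambda\lambda^{-\sigma}(1\wedge\delta\lambda^\alpha)\asymp r_\sigma(\delta)\qquad(\sigma>0).\tag{3}$$

Fix a smooth radial $\chi$ equal to $1$ on $\{|\xi|\le1\}$ and supported in $\{|\xi|\le2\}$. Put $S_\lambda=\chi(D/\lambda)$, $\Delta_1=S_1$, and $\Delta_\lambda=S_\lambda-S_{\lambda/2}$ for $\lambda\ge2$. Then $\|\Delta_\lambda f\|\le C\lambda^{-\eta}|f|_\eta$. For bounded continuous $f$, $S_\Lambda f\to f$ boundedly and pointwise.

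Let $\mathcal A_\lambda$ be the Banach space, under the supremum norm, of bounded continuous functions with Fourier support in $\{\lambda/4\le|\xi|\le3\lambda\}$. For $\lambda=1$ use the ball $\{|\xi|\le3\}$ instead. Bernstein's inequality says that $\|\nabla^k\phi\|\le C_k\lambda^k\|\phi\|$ on $\mathcal A_\lambda$. Unless stated otherwise, operator norms are taken on $\mathcal A_\lambda$.

For $z\in\mathbb R^d$, let $L_z$ and $P^z_t$ be the generator and semigroup of the Lévy process

$$\Xi^z_t=a(z)t+b(z)U_t+G(z)Z_t.$$

All these operators commute and preserve $\mathcal A_\lambda$. We write $L$ and $P_t$ for the families $z\mapsto L_z$ and $z\mapsto P_t^z$. The generator of (1) is $\mathcal L\phi(x)=L_x\phi(x)$.

### 2.2 Dependence on the freezing point

**Lemma 4.** The family $L$ is norm continuous. There is $\varepsilon_0>0$ such that

$$\|L_z\|\le C\lambda^\alpha,\qquad\omega_1(L,1/\lambda)\le C\lambda^{\alpha-s/2},\qquad\omega_2(L,1/\lambda)\le C\lambda^{\alpha-s},\tag{4}$$

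$$\omega_2(L,\ell)\le C\lambda^{\alpha-\varepsilon_0}(\lambda\ell)^\eta\qquad(\ell\le1/\lambda),\tag{5}$$

$$\|P_t^z\|\le Ce^{-ct\lambda^\alpha}\qquad(0\le t\le T+1).\tag{6}$$

*Proof.* We check (4) and (5) for each part of $L_z$. Let $\ell\le1/\lambda$ and $\gamma_1=\gamma\wedge1$. Note that a bound $\omega_2\le C\lambda^q\ell^\sigma$ implies (5), for small $\varepsilon_0$, whenever

$$\sigma\ge\eta\quad\text{and}\quad q-\sigma<\alpha.\tag{7}$$

*Drift* ($\alpha\ge1$). This part has norm at most $C\lambda$, with $\omega_1\le C\lambda\ell^{\beta_a/2}$ and $\omega_2\le C\lambda\ell^{\beta_a}$. These bounds suffice because $s\le\beta_a+\alpha-1$ and $\eta\le\beta_a$.

*Stable part.* For $\alpha<2$ it equals

$$\frac12\int\big[\phi(x+y)-2\phi(x)+\phi(x-y)\big]\,k\big(b(z),y/|y|\big)\frac{dy}{|y|^{d+\alpha}},$$

where $k(M,e)=|\det M|^{-1}|M^{-1}e|^{-d-\alpha}$. The function $k$ is smooth, and $b$ takes values in a compact set of invertible matrices. So $k(b(\cdot),e)$ is bounded in $C^{\beta_b}$, uniformly in the unit vector $e$. The bracket is at most $C(1\wedge\lambda|y|)^2\|\phi\|$.

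Hence this part has norm at most $C\lambda^\alpha$, with $\omega_1\le C\lambda^\alpha\ell^{\beta_b/2}$ and $\omega_2\le C\lambda^\alpha\ell^{\beta_b}$. For $\alpha=2$ the same bounds follow directly from Bernstein's inequality. They suffice because $s,\eta\le\beta_b$.

*Jumps of $Z$ with $|y|>1$.* This part has norm at most $C$, which gives (4) because $s\le\alpha$. For $0\le q\le1$,

$$|\phi(x+w)-\phi(x+w')|\le C(1\wedge\lambda|w-w'|)\|\phi\|\le C(\lambda|w-w'|)^q\|\phi\|.\tag{8}$$

The first inequality and dominated convergence give continuity in $z$. Taking $q=p$ gives $\omega_1\le C\lambda^p\ell^\eta$, and (7) holds because $p<\alpha+\eta$.

*Jumps with $|y|\le1$, when $\alpha\le1$.* By (8), the norm is at most $C\lambda^\alpha$, and $\omega_1\le C\lambda^q\ell^{q\gamma_1}$ for every $q\in[\alpha,1]$. The choice $q=\alpha$ gives (4), since $s\le\alpha\gamma_1$. The choice $q=\max(\alpha,p)$ satisfies (7), since $q\gamma_1\ge\eta$ and

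$$q-q\gamma_1=\max\{\alpha(1-\gamma_1),\,p-\eta\}<\alpha.$$

*Jumps with $|y|\le1$, when $\alpha>1$.* For $\|\phi\|\le1$ and fixed $x$, put

$$\Psi(M)=\int_{|y|\le1}\big[\phi(x+My)-\phi(x)-My\cdot\nabla\phi(x)\big]\pi(dy).$$

Then $\Psi(0)=0$ and $\nabla\Psi(0)=0$. Applying (8) to $\nabla\phi$ with $q=\alpha-1$ gives

$$|\nabla\Psi(M)-\nabla\Psi(M')|\le C\lambda^\alpha|M-M'|^{\alpha-1}.$$

So this part has norm at most $C\lambda^\alpha$ and $\omega_1\le C\lambda^\alpha\ell^{\gamma_1}$. By Taylor's formula,

$$\omega_2\le C\lambda^\alpha\big(\omega_2(G,\ell)+\omega_1(G,\ell)^\alpha\big)\le C\lambda^\alpha\ell^{\gamma\wedge\alpha}.$$

These bounds suffice because $s/2\le\gamma_1$ and $s,\eta\le\gamma\wedge\alpha$.

*Proof of (6).* The case $\lambda=1$ is trivial. In general, $P^z_t$ is a contraction composed with the Fourier multiplier $\exp(-c_\alpha t|b(z)^*\xi|^\alpha)$, where $c_\alpha>0$. For $\lambda\ge2$ we may multiply this symbol by $\zeta(\xi/\lambda)$, where $\zeta\in C_c^\infty(\mathbb R^d\setminus\{0\})$ equals $1$ near $\{1/4\le|\xi|\le3\}$. After rescaling $\xi$ by $\lambda$, the symbol has fixed compact support, and its derivatives of order at most $2d$ are bounded by $Ce^{-ct\lambda^\alpha}$. The $L^1$ norm of its kernel therefore obeys the same bound. ∎

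For a continuous family $F$ of elements of $\mathcal A_\lambda$, or of operators on it, define

$$N(F)=\sup_z\|F_z\|+\lambda^{s/2}\omega_1(F,1/\lambda)+\lambda^s\omega_2(F,1/\lambda).$$

Products of families are taken at the same $z$. The discrete Leibniz rule gives

$$\omega_2(FF')\le\omega_2(F)\sup\|F'_z\|+\sup\|F_z\|\,\omega_2(F')+2\omega_1(F)\omega_1(F'),$$

and therefore

$$N(FF')\le CN(F)N(F').\tag{9}$$

**Lemma 5.** For $0\le t\le T+1$,

$$N(L)\le C\lambda^\alpha,\qquad N(P_t)\le Ce^{-ct\lambda^\alpha},\qquad N(P_t-1)\le C(1\wedge t\lambda^\alpha).$$

*Proof.* The first bound is (4). Put $B=L_{z'}-L_z$ and $\Pi_v=P^{z'}_{vt}P^z_{(1-v)t}$ for $v\in[0,1]$. Then $\partial_v\Pi_v=tB\Pi_v$, and $\|\Pi_v\|\le Ce^{-ct\lambda^\alpha}$ by (6). Taylor's formula in $v$ gives

$$\|P_t^{z'}-P_t^z\|\le Ct\|B\|e^{-ct\lambda^\alpha},\qquad\|P_t^{z'}-P_t^z-tBP_t^z\|\le Ct^2\|B\|^2e^{-ct\lambda^\alpha}.$$

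Take $z'=z\pm y$ with $|y|\le1/\lambda$, add the two expansions, and use (4). This yields

$$\lambda^{s/2}\omega_1(P_t,1/\lambda)+\lambda^s\omega_2(P_t,1/\lambda)\le C(t\lambda^\alpha+t^2\lambda^{2\alpha})e^{-ct\lambda^\alpha}.$$

Combine this with (6) and $\|P^z_t-1\|\le2\wedge t\|L_z\|$. ∎

### 2.3 Integrating a family against a measure

Fix a real even Schwartz function $K$ with $\int K=1$ and Fourier support in $\{|\xi|\le1/8\}$. For a bounded continuous family $F_z\in\mathcal A_\lambda$, define its diagonal and its smoothed diagonal:

$$F^\circ(x)=F_x(x),\qquad F^\sharp(x)=\int K(y)F_{x+y/\lambda}(x)\,dy=\int\lambda^dK(\lambda(x-z))F_z(x)\,dz .$$

By the last expression, the Fourier support of $F^\sharp$ lies within distance $\lambda/8$ of any closed set containing the Fourier supports of all $F_z$.

For a probability measure $Q$, write $\langle Q,f\rangle=\int f\,dQ$ and set

$$m_\nu(Q)=\sup_{\|f\|\le1}|\langle Q,\Delta_\nu f\rangle|,\qquad\bar m_\lambda(Q)=\sum_{\lambda/16\le\nu\le8\lambda}m_\nu(Q).$$

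Both quantities are at most $C$.

**Lemma 6.** $\ |\langle Q,F^\circ\rangle|\le\bar m_\lambda(Q)\|F^\circ\|+C\lambda^{-s}N(F)$.

*Proof.* Since $K$ is even,

$$\|F^\sharp-F^\circ\|\le\tfrac12\int|K(y)|\,\omega_2(F,|y|/\lambda)\,dy\le C\lambda^{-s}N(F).$$

By the support property, $F^\sharp=\sum_{\lambda/16\le\nu\le8\lambda}\Delta_\nu F^\sharp$. Hence $|\langle Q,F^\sharp\rangle|\le\bar m_\lambda(Q)\|F^\sharp\|$, and the lemma follows. ∎

## 3. A parametrix

For bounded $f$ define

$$W_t^\lambda f=(P_t\Delta_\lambda f)^\sharp .$$

The support property shows that $W^\lambda_tf\in\mathcal A_\lambda$. Also $W_0^\lambda f=\Delta_\lambda f$. By (4) and (6),

$$\|\partial_t^kW_t^\lambda f\|\le C\lambda^{k\alpha}e^{-ct\lambda^\alpha}\|\Delta_\lambda f\|\qquad(k=0,1,2;\ t\le T+1).\tag{10}$$

Its defects for the scheme and for the equation are

$$H_z^{h,t}=P_h^z(L_z-\partial_t)W_t^\lambda f,\qquad R_t^\lambda f=(\mathcal L-\partial_t)W_t^\lambda f=(H^{0,t})^\circ .$$

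**Lemma 7.** There is $\varepsilon\in(0,\alpha)$ such that, for $h,t\in[0,T]$ and $\|\Delta_\lambda f\|\le1$,

$$N(H^{h,t})\le C\lambda^\alpha e^{-c(h+t)\lambda^\alpha},\qquad\|(H^{h,t})^\circ\|\le C\lambda^{\alpha-\varepsilon}e^{-c(h+t)\lambda^\alpha},\tag{11}$$

$$|R_t^\lambda f|_\eta\le C\lambda^{\alpha+\eta-\varepsilon}e^{-ct\lambda^\alpha}.\tag{12}$$

*Proof.* The bound on $N(H^{h,t})$ follows from Lemma 5, (9) and (10).

*The diagonal bound.* Fix $z$ and put $\phi=\Delta_\lambda f$. For $h,t\in[0,T+1]$ define

$$q(h,t)=\big[P_h^z\big(W_t^\lambda f-P_t^z\phi\big)\big](z).$$

Since $P^z_hP^z_t\phi$ depends only on $h+t$, we have $(\partial_h-\partial_t)q=H_z^{h,t}(z)$. Every partial derivative of $q$ of order $k\le2$, including $k=0$, is bounded by

$$C\lambda^{k\alpha}e^{-c(h+t)\lambda^\alpha}.\tag{13}$$

We now show that $q$ itself is smaller. By Lemma 5,

$$|W_t^\lambda f(x)-P_t^z\phi(x)|\le\int|K(y)|\,\|P_t^{x+y/\lambda}-P_t^z\|\,dy\le C\min\{1,\ \lambda^{-s/2}(1+\lambda|x-z|)\}.$$

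The characteristic exponent of $\Xi^z$ is bounded in modulus by $C(1+|\xi|)^\alpha$. The truncation inequality for characteristic functions, applied to each coordinate, gives

$$\mathbb P(|\Xi^z_h|>\ell)\le Ch\ell^{-\alpha}\qquad(0<\ell\le1).$$

Put $x=z+\Xi_h^z$, take expectations, and choose $\ell=\lambda^{s/4-1}$. With $\varepsilon_1=(\alpha\wedge1)s/16$, we get

$$|q(h,t)|\le C\big(\lambda^{-s/4}+h\lambda^{\alpha-\alpha s/4}\big)\le C\lambda^{-4\varepsilon_1}(1+h\lambda^\alpha).$$

The geometric mean of this bound and (13) for $k=0$ gives

$$|q(h,t)|\le C\lambda^{-2\varepsilon_1}e^{-c(h+t)\lambda^\alpha}.$$

Any $C^2$ function $\varphi$ of one variable satisfies

$$|\varphi'(v)|\le\frac{|\varphi(v)|+|\varphi(v+\kappa)|}{\kappa}+\kappa\sup_{[v,v+\kappa]}|\varphi''|.$$

Apply this in each variable of $q$, with $\kappa=\lambda^{-\alpha-\varepsilon_1}\le1$. This proves the second bound in (11) with exponent $\varepsilon_1$.

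*The Hölder bound.* For $\eta=0$, (12) is already proved, so let $0<\eta\le1$. Write $F=H^{0,t}$, $R=F^\circ$ and $M=\lambda^\alpha e^{-ct\lambda^\alpha}$. The function $R$ is continuous. By the diagonal bound,

$$\|R\|+\omega_2(R,\ell)\le CM\lambda^{-\varepsilon_1}\quad\text{for all }\ell>0.\tag{14}$$

For $|y|\le\ell\le1/\lambda$, decompose

$$\begin{aligned}R(x+y)-2R(x)+R(x-y)={}&[F_{x+y}-2F_x+F_{x-y}](x)\\&+F_x(x+y)-2F_x(x)+F_x(x-y)\\&+\sum_\pm\big\{[F_{x\pm y}-F_x](x\pm y)-[F_{x\pm y}-F_x](x)\big\}.\end{aligned}$$

Use (5) on the first line, Bernstein's inequality on the second, and Bernstein's inequality with (4) on the third. Then

$$\omega_2(R,\ell)\le CM\big[\lambda^{-\varepsilon_0}(\lambda\ell)^\eta+(\lambda\ell)^2+\lambda^{-s/2}\lambda\ell\big].$$

Combine this with (14), using $\min\{\lambda^{-\varepsilon_1},(\lambda\ell)^2\}\le\lambda^{-\varepsilon_1/2}\lambda\ell$ and $\eta\le1$. With $\varepsilon=\min\{\varepsilon_0,\varepsilon_1/2\}$, we obtain

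$$\omega_2(R,\ell)\le CM\lambda^{-\varepsilon}(\lambda\ell)^\eta .$$

For $\ell>1/\lambda$ the same bound follows from (14) alone. This proves (12). ∎

## 4. Regularity of the law of the scheme

Let $Q_t$ be the law of $Y_t$. Given the past up to time $\tau(t)$, the increment $Y_t-Y_{\tau(t)}$ has the law of $\Xi^z_{t-\tau(t)}$ with $z=Y_{\tau(t)}$. So every bounded continuous family $F$ satisfies

$$\mathbb E\,F_{Y_{\tau(t)}}(Y_t)=\big\langle Q_{\tau(t)},(P_{t-\tau(t)}F)^\circ\big\rangle .\tag{15}$$

**Proposition 8.** Uniformly in the partition and the initial law,

$$\bar m_\lambda(Q_t)\le C\big(e^{-ct\lambda^\alpha}+\lambda^{-s}\big),\qquad0\le t\le T.$$

*Proof.* Let $\|f\|\le1$. Apply Itô's formula to $t'\mapsto W^\lambda_{t-t'}f(Y_{t'})$ and use (15):

$$\langle Q_t,\Delta_\lambda f\rangle=\langle Q_0,W_t^\lambda f\rangle+\int_0^t\big\langle Q_{\tau(t')},(H^{t'-\tau(t'),\,t-t'})^\circ\big\rangle\,dt'.$$

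By (10), Lemma 6 and (11),

$$m_\lambda(Q_t)\le Ce^{-ct\lambda^\alpha}+C\lambda^\alpha\int_0^te^{-c(t-\tau(t'))\lambda^\alpha}\big[\lambda^{-\varepsilon}\bar m_\lambda(Q_{\tau(t')})+\lambda^{-s}\big]dt'.\tag{16}$$

Suppose that $\bar m_\lambda(Q_t)\le C(e^{-ct\lambda^\alpha}+\lambda^{-\sigma})$ for all $\lambda$ and $t$. This is true for $\sigma=0$. Insert it in (16), using the smaller of the two constants $c$.

The product of the two exponentials contributes at most $Ct\lambda^\alpha e^{-ct\lambda^\alpha}\le Ce^{-ct\lambda^\alpha/2}$. Since $\tau(t')\le t'$, the rest of the integral contributes at most $C(\lambda^{-\sigma-\varepsilon}+\lambda^{-s})$.

Summing over the boundedly many neighbouring frequencies, we recover the assumed bound with $\sigma$ replaced by $\min(\sigma+\varepsilon,s)$ and with new constants. Finitely many iterations reach $\sigma=s$. ∎

## 5. The Kolmogorov equation

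Let $\mathcal B=C^\eta$ if $\eta>0$. If $\eta=0$, let $\mathcal B$ be the bounded continuous functions. We solve $\partial_tu=\mathcal Lu+f$, $u(0)=g$, as a sum of band-limited pieces.

**Proposition 9.** Let $f,g\in\mathcal B$ with $|f|_\eta+|g|_\eta\le1$. Put $\theta=\varepsilon/\alpha\in(0,1)$ and

$$k_\lambda(t)=\lambda^\alpha e^{-ct\lambda^\alpha}+t^{\theta-1}.$$

There are $u_\lambda\in C([0,T];\mathcal A_\lambda)\cap C^1((0,T];\mathcal A_\lambda)$ with $u_\lambda(0)=\Delta_\lambda g$ and

$$\lambda^\alpha\|u_\lambda(t)\|+\|\partial_tu_\lambda(t)\|\le C\lambda^{-\eta}k_\lambda(t).\tag{17}$$

The functions $f_\lambda=(\partial_t-\mathcal L)u_\lambda$ satisfy, for all $t\in(0,T]$ and $x\in\mathbb R^d$,

$$\Big\|\sum_{\lambda\le\Lambda}f_\lambda(t)\Big\|\le Ct^{\theta-1},\qquad\lim_{\Lambda\to\infty}\sum_{\lambda\le\Lambda}f_\lambda(t,x)=f(x).\tag{18}$$

*Proof.* By (12) and the bound on $\Delta_\lambda$,

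$$\sum_\lambda\|R_t^\lambda\|_{\mathcal B\to\mathcal B}\le C\sum_\lambda\lambda^{\alpha-\varepsilon}e^{-ct\lambda^\alpha}\le Ct^{\theta-1}.\tag{19}$$

The second-difference decomposition in Lemma 7 also shows that $\mathcal L:\mathcal A_\lambda\to\mathcal B$ is bounded. So each $R_t^\lambda$ is norm continuous in $t$, and $R_t=\sum_\lambda R^\lambda_t$ is norm continuous on $(0,T]$.

Consider the Volterra equation

$$\psi(t)=f+R_tg+\int_0^tR_{t-t'}\psi(t')\,dt'.\tag{20}$$

The $j$-fold convolution of $Ct^{\theta-1}$ equals $(C\Gamma(\theta))^jt^{j\theta-1}/\Gamma(j\theta)$. Hence the Neumann series converges to a solution $\psi\in C((0,T];\mathcal B)$ with $|\psi(t)|_\eta\le Ct^{\theta-1}$. Define

$$u_\lambda(t)=W_t^\lambda g+\int_0^tW_{t-t'}^\lambda\psi(t')\,dt'.$$

Then

$$\partial_tu_\lambda(t)=\partial_tW^\lambda_tg+\Delta_\lambda\psi(t)+\int_0^t\partial_tW^\lambda_{t-t'}\psi(t')\,dt'.$$

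Splitting the integral at $t/2$ shows that

$$\int_0^t\lambda^\alpha e^{-c(t-t')\lambda^\alpha}(t')^{\theta-1}dt'\le Ct^{\theta-1}.$$

Together with (10), this proves (17). Finally,

$$f_\lambda(t)=\Delta_\lambda\psi(t)-R_t^\lambda g-\int_0^tR^\lambda_{t-t'}\psi(t')\,dt'.$$

Summing over $\lambda\le\Lambda$ and using (19) and (20) gives (18). ∎

Itô's formula for $t\mapsto u_\lambda(T-t,X_t)$ now yields

$$\mathbb E\Big[\Delta_\lambda g(X_T)+\int_0^Tf_\lambda(T-t,X_t)\,dt\Big]=\mathbb E\,u_\lambda(T,X_0).\tag{21}$$

To justify this, apply the formula on $[0,T']$ and let $T'\uparrow T$. The singularity in (17) is integrable.

## 6. Proof of the upper bounds

**Proof of Theorem 1.** We may assume $f,g\in\mathcal B$. Indeed, $\mathcal E(g,0)$ and $\mathcal E(0,f)$ are integrals against finite signed measures, so for $\eta=0$ a bound for bounded continuous functions extends to bounded Borel functions. Normalize $|f|_\eta+|g|_\eta\le1$. We may also assume $\delta\le T/4$, since otherwise the estimate is trivial.

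Define the family

$$V_z^{\lambda,t}=L_zu_\lambda(T-t)-(\partial_tu_\lambda)(T-t).$$

Its diagonal is $-f_\lambda(T-t)$. By Lemma 5 and (17),

$$N(V^{\lambda,t})\le C\lambda^{-\eta}k_\lambda(T-t).\tag{22}$$

Apply Itô's formula to $u_\lambda(T-t,Y_t)$, subtract (21), and sum over $\lambda\le\Lambda$. By (18) and dominated convergence,

$$\mathcal E(g,f)=\lim_{\Lambda\to\infty}\sum_{\lambda\le\Lambda}\int_0^TI_\lambda(t)\,dt,\tag{23}$$

where, by (15),

$$I_\lambda(t)=\mathbb E\big[V^{\lambda,t}_{Y_{\tau(t)}}(Y_t)+f_\lambda(T-t,Y_{\tau(t)})\big]=\Big\langle Q_{\tau(t)},\big((P_{t-\tau(t)}-1)V^{\lambda,t}\big)^\circ\Big\rangle .$$

Let $t_0$ be the first grid point with $t_0\ge\delta$. Then $t_0\le2\delta\le T/2$. We shall use that, uniformly in $\lambda$,

$$\int_0^Tk_\lambda(t)\,dt\le C,\qquad\sup_{[T/2,T]}k_\lambda\le C.\tag{24}$$

*The interval $[t_0,T]$.* Here $\tau(t)\ge\max(\delta,t-\delta)\ge t/2$. Lemmas 5 and 6, Proposition 8, (9) and (22) give

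$$|I_\lambda(t)|\le C\big(e^{-ct\lambda^\alpha}+\lambda^{-s}\big)(1\wedge\delta\lambda^\alpha)\,\lambda^{-\eta}k_\lambda(T-t).$$

Splitting at $T/2$ and using (24), we find $\int_0^Te^{-ct\lambda^\alpha}k_\lambda(T-t)\,dt\le C\lambda^{-\alpha}$. Since $s\le\alpha$,

$$\int_{t_0}^T|I_\lambda(t)|\,dt\le C\lambda^{-s-\eta}(1\wedge\delta\lambda^\alpha).$$

*The interval $[0,t_0]$.* Use the first expression for $I_\lambda$. By (18), the terms containing $f_\lambda$, summed over $\lambda\le\Lambda$, contribute at most $C\delta$. The remaining term is

$$J_\lambda=\mathbb E\int_0^{t_0}V^{\lambda,t}_{Y_{\tau(t)}}(Y_t)\,dt=\mathbb E\big[u_\lambda(T-t_0,Y_{t_0})-u_\lambda(T,Y_0)\big].$$

By (22) and (24), the first form is at most $C\delta\lambda^{-\eta}$ in modulus. By (17) and (24), the second is at most $C\lambda^{-\alpha-\eta}$. Hence $|J_\lambda|\le C\lambda^{-s-\eta}(1\wedge\delta\lambda^\alpha)$.

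Inserting these bounds in (23) and using (3),

$$|\mathcal E(g,f)|\le C\delta+C\sum_\lambda\lambda^{-s-\eta}(1\wedge\delta\lambda^\alpha)\le C\,r_{s+\eta}(\delta).\qquad∎$$

**Proof of Corollary 2.** If $\beta\le1$, take $\beta_a=\beta_b=\eta=\beta$ and $\gamma=\beta/(\mu\wedge1)\in[\beta,1]$. Then $p=\mu\wedge1\le\mu<\alpha+\eta$. The choice $s=\min(\beta,\alpha\gamma)=\vartheta\beta$ is admissible, and Theorem 1 gives the claim.

If $\beta>1$, then $\mu>1$. Take $\beta_a=\beta_b=\gamma=\min(\beta,3/2)$, $\eta=p=1$ and $s=\alpha\wedge\gamma$. Then $s+\eta>\alpha$, so Theorem 1 gives the rate $\delta$. ∎

## 7. Proof of the lower bounds

We start the scheme from its own invariant law on the circle and compute the leading term of the error.

Write $\mathbb Ee^{i\xi U_t}=e^{-c_\alpha t|\xi|^\alpha}$, and take

$$b=(A/c_\alpha)^{1/\alpha},\qquad A=1+\kappa w.$$

In cases 1–3 let

$$w(x)=\sum_{\lambda}\lambda^{-\beta}\big(\cos\lambda x+\cos(\lambda+1)x\big).$$

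This function belongs to $C^\beta$, since $\|\Delta_\nu w\|\le C\nu^{-\beta}$. In case 4 let $w=\cos$ and $\beta=3$. In all cases the Fourier coefficients of $w$ are nonnegative.

The number $\kappa>0$ will be small and fixed, with $\kappa\|w\|\le1/2$. All constants below, including those in $O(\cdot)$, are independent of $h\in(0,1)$ and of small $\kappa$. Integrals are over the circle with measure $dx/2\pi$, and $r_\sigma$ means $r_\sigma(h)$.

### Step 1. Fourier norms

For periodic $\phi$ and $\sigma\ge0$, put

$$[\phi]_\sigma=\sup_{M\ge0}(1+M)^\sigma\Big(\sum_{|k|\ge M}|\hat\phi(k)|^2\Big)^{1/2}.$$

Let $w_M$ be the part of $w$ with frequencies $|k|<M/2$. Then $\|w_M\|\le C$ and $\|w-w_M\|\le C(1+M)^{-\beta}$. The frequencies $|k|\ge M$ of $w_M\phi$ involve only the frequencies $|k|\ge M/2$ of $\phi$. This proves the first of the bounds

$$[w\phi]_\sigma\le C[\phi]_\sigma,\qquad[\phi/A]_\sigma\le2[\phi]_\sigma\qquad(0\le\sigma\le\beta).\tag{25}$$

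The second follows from the first by a geometric series, for small $\kappa$.

Write $h_k=h|k|^\alpha$. Cauchy–Schwarz on dyadic blocks and (3) give, for each $\sigma\ge0$,

$$\sum_{k\ne0}(1\wedge h_k)\,|\hat\phi_1(k)|\,|\hat\phi_2(-k)|\le C\,r_{\beta+\sigma}\,[\phi_1]_\beta[\phi_2]_\sigma .\tag{26}$$

### Step 2. The invariant law of the scheme

Modulo $2\pi$, the Euler chain is a Feller chain on a compact space, so it has an invariant probability measure $\rho$. Testing invariance against $e^{-ikx}$ gives

$$\hat\rho(k)=\widehat{e^{-h_kA}\rho}\,(k).$$

Thus $|\hat\rho(k)|\le e^{-h_k/2}$, and $\rho$ has a smooth density, which we also denote by $\rho$. Expanding $e^{-h_k\kappa w}$, we obtain for $k\ne0$

$$\hat\rho(k)=\sum_{j\ge1}\kappa^jc_j(h_k)\,\widehat{w^j\rho}(k),\qquad c_j(t)=\frac{(-t)^j}{j!\,(e^t-1)}.\tag{27}$$

Since $|c_j|\le1$, (25) gives $[\rho-1]_\beta\le C\kappa[\rho]_\beta$. These norms are finite and $[1]_\beta=1$. So for small $\kappa$,

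$$[\rho]_\beta\le2,\qquad[\rho-1]_\beta\le C\kappa.\tag{28}$$

Put $\Theta(t)=1+c_1(t)=1-t/(e^t-1)$. Then $\Theta(t)\asymp1\wedge t$ for $t>0$, and $|c_j(t)|\le1\wedge t$ for $j\ge2$. Adding $\kappa\widehat{w\rho}(k)$ to (27) gives

$$\widehat{A\rho}(k)=\kappa\,\Theta(h_k)\,\widehat{w\rho}(k)+\sum_{j\ge2}\kappa^jc_j(h_k)\,\widehat{w^j\rho}(k)\qquad(k\ne0).$$

Define

$$\Phi(\phi)=\sum_{k\ne0}\widehat{A\rho}(k)\,\hat\phi(-k),\qquad\Phi_0(\phi)=\sum_{k\ne0}\Theta(h_k)\,\hat w(k)\,\hat\phi(-k).$$

By (25), (26) and (28), for each $\sigma\ge0$,

$$|\Phi(\phi)|\le C\kappa\,r_{\beta+\sigma}[\phi]_\sigma,\qquad|\Phi(\phi)-\kappa\Phi_0(\phi)|\le C\kappa^2r_{\beta+\sigma}[\phi]_\sigma.\tag{29}$$

### Step 3. An exact formula for the averaged error

Let $g$ be continuous and periodic. Put $g_T(x)=\mathbb E_xg(X_T)$ and $v=g-g_T$.

Apply Proposition 9 with exponent $0$ and $f=0$. Its constants are uniform in small $\kappa$. The construction commutes with translation by $2\pi$, so $u_\lambda(t)$ is a trigonometric polynomial of degree at most $3\lambda$. By (18) and (21), $g_T=\sum_\lambda u_\lambda(T)$. By (17), $\|u_\lambda(T)\|\le C\lambda^{-\alpha}\|g\|$. Together with (29) for $\sigma=\alpha$, this gives

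$$[g_T]_\alpha\le C\|g\|,\qquad|\Phi(g_T)|\le C\kappa h\|g\|.\tag{30}$$

Since $\mathcal L=-A|D|^\alpha$, we have $\int A^{-1}\mathcal Lu_\lambda=0$. Therefore

$$\int A^{-1}\big(u_\lambda(T)-\Delta_\lambda g\big)=\int_0^T\!\!\int A^{-1}f_\lambda(t)\,dt.$$

Summing over $\lambda$ and using (18) gives $\int v/A=0$. By invariance of $\rho$ and Parseval's identity,

$$E_n:=\int\rho(x)\,e_n(x;g)=\int\rho v=\int(A\rho)(v/A)=\Phi(v/A).\tag{31}$$

By (28), $|E_n|\le2\mathsf e_n(g)$, so it suffices to bound $|E_n|$ from below. We shall use the identity

$$v/A=v-\kappa\,wv/A.\tag{32}$$

When $g=\cos$, Itô's formula for $e^{-(T-t)}\cos X_t$ also gives

$$\|v-(1-e^{-T})\cos\|=\|g_T-e^{-T}\cos\|\le C\kappa.\tag{33}$$

### Step 4. The four cases

*Case 1.* Take $g=\cos$. The function in (33) is $O(\kappa)$ in $[\cdot]_0$, and it is $O(1)$ in $[\cdot]_\alpha$ by (30). Since $\beta\le\alpha/2$, it is $O(\kappa^{1/2})$ in $[\cdot]_\beta$. By (25) and (32),

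$$\big[\,v/A-v+\kappa(1-e^{-T})\,w\cos\,\big]_\beta\le C\kappa^{3/2}.$$

Also $|\Phi(v)|\le C\kappa h$, because $[v]_\alpha\le C$. Thus (29) and (31) give

$$E_n=-\kappa^2(1-e^{-T})\,\Phi_0(w\cos)+O(\kappa^{5/2}r_{2\beta})+O(\kappa h).$$

All terms of $\Phi_0(w\cos)$ are nonnegative. Moreover,

$$\hat w(\lambda)\ge\tfrac12\lambda^{-\beta},\qquad\widehat{w\cos}(-\lambda)\ge\tfrac12\hat w(\lambda+1)\ge\tfrac14\lambda^{-\beta}.$$

Keeping only dyadic $k$ and using (3),

$$\Phi_0(w\cos)\ge\tfrac18\sum_\lambda\lambda^{-2\beta}\Theta(h\lambda^\alpha)\ge c\,r_{2\beta}.$$

Fix $\kappa$ so small that the $\kappa^{5/2}$ term is at most half the main term. Since $2\beta\le\alpha$, we have $h=o(r_{2\beta})$ as $h\to0$. The claim follows.

*Case 2.* Take $g=\sum_\lambda\lambda^{-\eta}\cos\lambda x$. Then $g\in C^\eta$ and $[g]_\eta\le C$. By (25) and (30), $[wv/A]_\eta\le C$. Equations (29)–(32) give

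$$E_n=\kappa\Phi_0(g)+O(\kappa^2r_{\beta+\eta})+O(\kappa h).\tag{34}$$

Here

$$\Phi_0(g)\ge\tfrac12\sum_\lambda\lambda^{-\beta-\eta}\Theta(h\lambda^\alpha)\ge c\,r_{\beta+\eta}.$$

Fix $\kappa$ small and use $h=o(r_{\beta+\eta})$.

*Case 3.* Take $g=\cos\lambda x$, with $\lambda$ dyadic and $1\le h\lambda^\alpha<2^\alpha$. Then (34) holds with $\eta=0$, and $\Phi_0(g)\ge c\lambda^{-\beta}\ge ch^{\beta/\alpha}$. Conclude as in case 2.

*Case 4.* Take $g=w=\cos$. By (33), $[v/A-(1-e^{-T})\cos]_0\le C\kappa$. Since $r_3=h$, (29) and (31) give

$$E_n=\tfrac12\kappa(1-e^{-T})\Theta(h)+O(\kappa^2h).$$

For small $\kappa$ this is at least $c\kappa h$.

*A fixed starting point.* In cases 1 and 2, let $r$ denote the relevant rate. By Theorem 1, $|e_n(x;g)|/r(T/n)$ is bounded uniformly in $x$ and large $n$. The reverse Fatou lemma gives

$$\int\limsup_{n\to\infty}\frac{|e_n(x;g)|^2}{r(T/n)^2}\ \ge\ \limsup_{n\to\infty}\frac{\mathsf e_n(g)^2}{r(T/n)^2}>0 .$$

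So the upper limit is positive for a set of starting points of positive measure. This completes the proof of Theorem 3. ∎

## References

1. R. Mikulevičius and C. Zhang, *On the rate of convergence of weak Euler approximation for nondegenerate SDEs driven by Lévy processes*, arXiv:1103.2831 (2011).
2. R. Mikulevičius and C. Zhang, *Weak Euler scheme for Lévy-driven stochastic differential equations*, Teor. Veroyatnost. i Primenen. 63 (2018), 306–329.
3. R. Mikulevičius and E. Platen, *Rate of convergence of the Euler approximation for diffusion processes*, Math. Nachr. 151 (1991), 233–239.
4. V. Konakov and S. Menozzi, *Weak error for the Euler scheme approximation of diffusions with non-smooth coefficients*, Electron. J. Probab. 22 (2017); arXiv:1604.00771.
5. T. Holland, *A note on the weak rate of convergence for the Euler–Maruyama scheme with Hölder drift*, arXiv:2206.12830 (2022).
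6. M. Fitoussi and S. Menozzi, *Weak error on the densities for the Euler scheme of stable additive SDEs with Hölder drift*, arXiv:2410.10250 (2024).
7. B. Jourdain and S. Menozzi, *Weak error for SDEs with additive stable noise and singular drift: choose the test function in the same space as the drift!*, arXiv:2604.20323 (2026).
8. D. Talay and L. Tubaro, *Expansion of the global error for numerical schemes solving stochastic differential equations*, Stochastic Anal. Appl. 8 (1990), 483–509.
9. A. Debussche and N. Fournier, *Existence of densities for stable-like driven SDE's with Hölder continuous coefficients*, J. Funct. Anal. 264 (2013), 1757–1778.
10. H. Bahouri, J.-Y. Chemin and R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011, Chapter 2.
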